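\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ot}{\otimes}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\sL}{\mathsf L}
\newcommand{\sR}{\mathsf R}
\newcommand{\Up}{U^{\ge0}}
\newcommand{\Um}{U^{\le0}}
\newcommand{\hit}{\rightharpoonup}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Classification of right coideal subalgebras]{Classification of right coideal subalgebras of quantized enveloping algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mathfrak g$ be a complex semisimple Lie algebra and let $q$ be not a root of unity. We classify all right coideal subalgebras of $U_q(\mathfrak g)$ whose intersection with the Cartan part is a Hopf algebra. This solves a problem of Heckenberger and Kolb, who treated the subalgebras containing the Cartan part. The classifying data are two Weyl group elements, a set of orthogonal roots, a lattice, a set of simple roots, and scalars, subject to explicit conditions. Every right coideal subalgebra appears in the list once its group-like elements are inverted.
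\end{abstract}

\maketitle

\section{Introduction}

In the quantized enveloping algebra $U=U_q(\mathfrak g)$ of a complex semisimple Lie algebra, the role of Lie subalgebras is played by one-sided coideal subalgebras. Several large families of them are known when $q$ is not a root of unity. Among them are those containing the Cartan part $U^0$, those contained in a Borel part, and those belonging to quantum symmetric pairs. In this paper we place these families in one list and prove that the list is complete.

Heckenberger and Kolb \cite[Theorem 3.8]{HK12} classified the right coideal subalgebras $C$ with $U^0\subseteq C$. They proposed to weaken this hypothesis and to require only that $C\cap U^0$ be a Hopf algebra. Our main result, Theorem \ref{thm:main}, does this for all $\mathfrak g$.

\medskip

\textit{The right coideal subalgebras $C$ of $U$ for which $C\cap U^0$ is a Hopf algebra are in bijection with the tuples $(u,w,\Theta,L,J;\la,c,t)$ of the following kind. The elements $u,w$ lie in the Weyl group, and $\Theta\subseteq\Phi^+(u)\cup\Phi^+(w)$ is a set of pairwise orthogonal roots with
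\[\ell(u^{-1}s_\Theta w)=\ell(u)+\ell(w)-|\Theta|.\]
Further, $L$ is a subgroup of the root lattice orthogonal to $\Theta$, and $J$ is a set of simple roots satisfying explicit conditions of Satake type. Finally, $\la\in(k^\times)^\Theta$ is arbitrary, and $c,t\in k^J$ satisfy explicit conditions, each involving at most two simple roots.}

\medskip

Here $k$ is the base field, $\Phi^+(w)$ is the inversion set of $w$, and $s_\Theta$ is the product of the reflections in the roots of $\Theta$. The lattice $L$ describes $C\cap U^0$, and the theorem of \cite{HK12} is the case where $L$ is the whole root lattice. An arbitrary right coideal subalgebra becomes a member of our list after inverting its group-like elements (Proposition \ref{prop:loc}). We do not classify the subalgebras with a given localization. Remark \ref{rem:wild} shows that this would include a classification of all graded one-sided ideals of $U^+$.

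The classification program began with work of Kharchenko and Lara Sagah\'on in type $A$ \cite{KS08}. Heckenberger and Schneider \cite{HS13} determined the right coideal subalgebras between $U^0$ and the Borel part $\Up$, and we rely on their theorem. The case $C\subseteq\Up$ of our problem was settled in \cite{HK11}, where orthogonal sets of roots and the elements $s_\Theta w$ already occur. For subalgebras of $U$ itself, Vocke \cite{Voc18} found generators whose leading terms are root vectors and treated $\mathfrak{sl}_2$ and $\mathfrak{sl}_3$. Lentner and Vocke \cite{LV19} studied analogs of Borel subalgebras, and they record the general classification as an open problem.

Our proof simplifies a coideal subalgebra by two operations. If $C$ contains a generator $F_\al$, we apply the Lusztig automorphism $T_\al$, as in \cite{HK12}. If $C$ contains $F_\al+\la K_\al^{-1}$ with $\la\ne0$, we conjugate this element into $\la K_\al^{-1}$ by a $q$-exponential series and then adjoin $K_\al$. The main point of Section \ref{sec:refl} is that the result is again a coideal subalgebra of $U$, although the conjugation does not preserve $U$. Conjugations of this kind in rank one go back to Rosengren \cite{Ros00}. The way we iterate them resembles Deodhar's use of subexpressions \cite{Deo85} and Cauchon's deletion of derivations \cite{Cau03}.

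The process ends with an algebra that we call standard. Standard algebras are determined in Section \ref{sec:std}. They generalize the quantum symmetric pair coideal subalgebras of Letzter, and our treatment of their Serre relations follows the method of \cite{Let02,Kol14}. Conditions (S3), (P2) and (P3) below are known from that theory, see \cite{Kol14,RV20,BB10}. Here they turn out to be the only obstructions in general. Section \ref{sec:class} assembles the classification.

\section{Preliminaries}

\subsection{Quantized enveloping algebras}
Our conventions are those of \cite{Jan96} and \cite{HK12}. Let $\Phi$ be the root system of $\mathfrak g$, with basis $\Pi$, positive roots $\Phi^+$, root lattice $Q$, Weyl group $W$ and invariant scalar product $(\cdot,\cdot)$. We write $\mu\le\nu$ if $\nu-\mu\in Q_+=\mathbb N_0\Pi$. For $w\in W$ put $\Phi^+(w)=\{\beta\in\Phi^+\mid w^{-1}\beta<0\}$. The weak order $\le_R$ is inclusion of these sets. The longest element of the parabolic subgroup of $J\subseteq\Pi$ is $w_J$, and $w_0=w_\Pi$.

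Let $k$ be a field, let $q\in k^\times$ be not a root of unity, and put $q_\al=q^{(\al,\al)/2}$. The Hopf algebra $U$ has generators $E_\al,F_\al,K_\mu$ for $\al\in\Pi$, $\mu\in Q$. The $K_\mu$ are group-like and
\[\Delta(E_\al)=E_\al\ot1+K_\al\ot E_\al,\qquad \Delta(F_\al)=F_\al\ot K_\al^{-1}+1\ot F_\al.\]
The subalgebras $U^\pm$, $U^0$, $\Up$, $\Um$ have their usual meaning, and weights refer to conjugation by $U^0$. For a linear form $f$ on $U$ we put $f\hit a=(\id\ot f)\Delta(a)$. From now on \emph{coideal} means right coideal, that is, a subspace stable under all operators $f\hit$.

We say that the elements of $U^-_{-\nu}K_\mu U^+$ have \emph{right degree} $\mu-\nu$. The projection onto right degree $\eta$ is $f\hit$, where $f$ is the coefficient of $K_\eta$. Hence coideals are graded by the right degree. As $U$ is pointed, every nonzero coideal contains some $K_\mu$.

For a subgroup $L\subseteq Q$ let $U^0_L$ be the span of the $K_\mu$ with $\mu\in L$. Let $\cC(L)$ be the set of coideal subalgebras $C$ with $C\cap U^0=U^0_L$. Our task is to describe all sets $\cC(L)$. An element has \emph{$L$-weight} $\mu$ if all its weights lie in $\mu+L^\perp$. Every $C\in\cC(L)$ is spanned by $L$-weight vectors. As in \cite{HK11}, we often use that $L\cap L^\perp=0$.

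\subsection{Graded coideal subalgebras of the Borel parts}
Let $T_\al$ and $T_w$ be the Lusztig automorphisms \cite[8.14, 8.18]{Jan96}, and put
\[G_\al=T_\al(F_\al)=-K_\al^{-1}E_\al.\]
Let $\kappa$ be the algebra antiautomorphism of $U$ which fixes $U^0$ and interchanges $F_\al$ and $G_\al$. It is a coalgebra automorphism; in \cite{HK12} it is written $S\circ\omega$. Put $R^+=\kappa(U^-)$. With the algebras $U^+[w]$ of \cite[8.24]{Jan96}, define
\[R^+[w]=R^+\cap U^+[w]U^0,\qquad R^-[w]=\kappa(R^+[w])\subseteq U^-.\]
The following is a restatement of the PBW theorem and of \cite[Theorem 7.3]{HS13}, see \cite[Sections 2.3 and 2.4]{HK12}.

\begin{thm}\label{thm:HS}
\begin{enumerate}
\item Let $w=s_{\al_1}\cdots s_{\al_n}$ be reduced. The ordered monomials in the elements $T_{\al_1}\cdots T_{\al_{i-1}}(G_{\al_i})$, taken with $i$ increasing or with $i$ decreasing, form a basis of $R^+[w]$. The same holds for the elements $T_{\al_1}^{-1}\cdots T_{\al_{i-1}}^{-1}(F_{\al_i})$ and $R^-[w]$. The weights of these root vectors run through $\Phi^+(w)$ and $-\Phi^+(w)$, respectively.
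\item The maps $w\mapsto R^+[w]$ and $w\mapsto R^-[w]$ are poset isomorphisms from $(W,\le_R)$ onto the sets of weight-graded coideal subalgebras of $U$ contained in $R^+$ and in $U^-$, respectively.
\end{enumerate}
\end{thm}

By (1) one has $T_w^{-1}(R^+[w])=R^-[w^{-1}]$. Moreover, for $\al\in\Pi\setminus\Phi^+(w)$,
\begin{equation}\label{eq:split}
R^+[s_\al w]=k[G_\al]\ot T_\al(R^+[w]),\qquad R^-[s_\al w]=k[F_\al]\ot T_\al^{-1}(R^-[w])
\end{equation}
via multiplication in either order. If $\al\in\Pi$ and $w\al>0$, then $R^+[ws_\al]$ and $R^+[w]$ agree in all weights below $w\al$. Therefore
\begin{equation}\label{eq:rootcop}
\Delta(T_wG_\al)\in T_wG_\al\ot K_{-w\al}+R^+[w]\ot U.
\end{equation}

Recall the skew derivations $r_\al,r'_\al$ of $U^-$ from \cite[6.15, 6.17]{Jan96}. For $y\in U^-_{-\nu}$ the coproduct $\Delta(y)$ has the homogeneous components $r_\al(y)\ot F_\al K_{\al-\nu}$ and $F_\al\ot r'_\al(y)K_\al^{-1}$. One has $r'_\al(y'y)=y'r'_\al(y)+q^{(\al,\nu)}r'_\al(y')y$ and
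\begin{equation}\label{eq:Ey}
[E_\al,y]=\big(K_\al r_\al(y)-r'_\al(y)K_\al^{-1}\big)/(q_\al-q_\al^{-1}).
\end{equation}
Put $[b,a]_\al=K_\al^{-1}[K_\al b,a]=ba-K_\al^{-1}aK_\al b$, so that $[K_\al^{-1},a]_\al=0$. Applying $\kappa$ to \eqref{eq:Ey} gives
\begin{equation}\label{eq:Fa}
[F_\al,\kappa(y)]_\al\in k^\times\kappa(r_\al y)+k^\times\kappa(r'_\al y)K_\al^{-2}.
\end{equation}

\begin{lem}\label{lem:r}
Let $\al\in\Pi$ and $w\in W$. Then $R^-[w]$ is stable under $r_\al$. If $\al\notin\Phi^+(w)$, then $r'_\al$ vanishes on $R^-[w]$. If $\al\in\Phi^+(w)$, then $R^-[w]$ is stable under $r'_\al$ if and only if $-w^{-1}\al\in\Pi$.
\end{lem}

\begin{proof}
The first two claims follow from the coideal property. Let $\al\in\Phi^+(w)$, and note that $r'_\al(yF_\al^n)\in k^\times yF_\al^{n-1}$ for $y\in\ker r'_\al$ and $n\ge1$. If $\beta=-w^{-1}\al$ is simple, then $R^-[w]=R^-[ws_\beta]\ot k[F_\al]$ and $\al\notin\Phi^+(ws_\beta)$. This gives stability.

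Conversely, stability and induction on the weight give $R^-[w]=V\ot k[F_\al]$ with $V=R^-[w]\cap\ker r'_\al$. The graded subalgebra $V$ is a coideal by coassociativity. Thus $V=R^-[w_1]$ with $\Phi^+(w)=\Phi^+(w_1)\sqcup\{\al\}$. Hence $w=w_1s_\beta$ with $\beta\in\Pi$ and $w_1\beta=\al$.
\end{proof}

Apply $T_w$ to \eqref{eq:Ey} for $y\in R^-[w^{-1}]$. By the lemma one obtains
\begin{equation}\label{eq:LS}
[T_wE_\al,R^+[w]]\subseteq K_{w\al}R^+[w]\qquad\text{if $\al\in\Pi$ and $w\al>0$.}
\end{equation}

\subsection{Leading terms}
General coideal subalgebras have no triangular decomposition. We use leading terms instead, compare \cite[Section 4]{Let02} and \cite{Voc18}.

The spaces $U^{(\nu)}=U^-_{-\nu}\Up$, $\nu\in Q_+$, form a coalgebra grading of $U$. Write $a^\nu$ for the component of $a$ in $U^{(\nu)}$. For an order ideal $\Lambda\subseteq Q_+$ put $U^\Lambda=\bigoplus_{\nu\in\Lambda}U^{(\nu)}$. This is a $\Up$-bimodule. A \emph{lift} of $y\in U^-_{-\nu}$ is an element of $y+\sum_{\mu<\nu}U^{(\mu)}$.

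A linear form $f$ on $U^-_{-\nu}$ defines a form $\hat f$ on $U$, supported on $U^{(\nu)}$, by $\hat f(yp)=f(y)\varepsilon(p)$ for $p\in\Up$. If $a\in U^\Lambda$, if $\nu$ is maximal in $\Lambda$, and if $a^\nu=\sum y_ip_i$, then
\begin{equation}\label{eq:extract}
\hat f\hit a=\textstyle\sum_i f(y_i)p_i.
\end{equation}
Projecting the second factor of $\Delta$ onto $U^{(0)}$ gives a coaction $\delta$ of $\Up$ on $U$. On $U^{(\nu)}$ it is given by $\delta(yp)=yp_{(1)}\ot K_{-\nu}p_{(2)}$.

\begin{prop}\label{prop:lead}
Let $C\in\cC(L)$ and $C^+=C\cap\Up$. There is a unique $v=v(C)\in W$ such that the following hold for all order ideals $\Lambda$.
\begin{enumerate}
\item If $a\in C\cap U^\Lambda$ and $\nu$ is maximal in $\Lambda$, then $a^\nu\in R^-[v]C^+$.
\item Every weight vector of $R^-[v]$ has a lift in $C$.
\item Any lifts in $C$ of a weight basis of $\bigoplus_{\nu\in\Lambda}R^-[v]_{-\nu}$ form a basis of the right $C^+$-module $C\cap U^\Lambda$.
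\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $\Lambda$ is finite. Consider the category of vector spaces with a left action of $U^0_L$, a right action of $C^+$ and a right coaction of $\Up$. Using $\delta$, it contains $C$ and each $yC^+$ with $0\ne y\in U^-_{-\nu}$. The object $yC^+$ is simple, since a nonzero coideal in $C^+$ contains a unit $K_\mu$ of $C^+$. Let $y'\in U^-_{-\nu'}$. By the formula for $\delta$, a nonzero morphism $yC^+\to y'C^+$ sends $y$ to a multiple of $y'K_{\nu'-\nu}$. So $\nu'-\nu\in L$, while conjugation by $U^0_L$ gives $\nu'-\nu\perp L$. Hence $\nu=\nu'$, and $y$ is sent to a multiple of $y'$.

Project $C\cap U^\Lambda$ to the components of all maximal $\nu\in\Lambda$. By \eqref{eq:extract} the image is a subobject of $\bigoplus_\nu U^-_{-\nu}C^+$. By the first paragraph it equals $\bigoplus_\nu V_{\nu,\Lambda}C^+$ for certain subspaces $V_{\nu,\Lambda}\subseteq U^-_{-\nu}$. So each $y\in V_{\nu,\Lambda}$ also lies in $V_{\nu,\Lambda'}$, where $\Lambda'$ arises from $\Lambda$ by removing the maximal elements other than $\nu$. Repeating this, we find that $y$ has a lift in $C$.

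Let $V$ be the span of the weight vectors of $U^-$ which have a lift in $C$. Products of lifts are lifts of products. If $\tilde y$ is a lift of $y$, then $\hat f\hit\tilde y$ is a lift of $\hat f\hit y$. So $V$ is a graded coideal subalgebra, and $V=R^-[v]$ by Theorem \ref{thm:HS}. This proves (1) and (2), which determine $v$. Induction on $|\Lambda|$ gives (3).
\end{proof}

For $\al\in\Pi$ let $P_\al$ be the Hopf subalgebra $k[F_\al]\Up$. For $\nu\in Q_+$ let $P_\al^\nu=U^\Lambda$, where $\Lambda=\{\mu\mid\mu\le\nu+n\al\text{ for some }n\}$. These spaces are $P_\al$-bimodules. They are stable under $T_\al^{\pm1}$, because $T_\al^{\pm1}(P_\al)=P_\al$ and $T_\al^{\pm1}(F_\beta)\in P_\al F_\beta P_\al$ for $\beta\ne\al$.

\begin{lem}\label{lem:coset}
Let $C\in\cC(L)$. Each $C\cap P_\al^\nu$ is a free right module of finite rank over $C\cap P_\al$. These ranks determine the set $\{v(C),s_\al v(C)\}$.
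\end{lem}

\begin{proof}
Let $v_1$ be the shorter element of this set. By Proposition \ref{prop:lead} and \eqref{eq:split}, one obtains bases by lifting a weight basis of $R^-[v_1]$ if $v(C)=v_1$, and of $T_\al^{-1}(R^-[v_1])$ otherwise. So the ranks determine the Hilbert series of $R^-[v_1]$ for the grading by $Q/\Z\al$, and hence the multiset $\Phi^+(v_1)$ modulo $\Z\al$. The sum of the roots in $\Phi^+(v_1)$ is $\rho-v_1\rho$, where $\rho$ is the half sum of the positive roots. Thus the line $v_1\rho+\mathbb R\al$ is determined. Its only points of the same length as $\rho$ are $v_1\rho$ and $s_\al v_1\rho$.
\end{proof}

\section{Reflections of coideal subalgebras}\label{sec:refl}

Throughout this section we fix $\al\in\Pi$ and $\la\in k$, and we write
\[F=F_\al,\qquad K=K_\al,\qquad X=F+\la K^{-1}.\]
We define an operation $\Gamma=\Gamma_{\al,\la}$ on coideal subalgebras which contain $X$.

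\subsection{Lusztig automorphisms}
For $\la=0$ we put $\Gamma=T_\al$.

\begin{lem}\label{lem:T}
The map $T_\al$ induces a bijection from $\{C\in\cC(L)\mid F_\al\in C\}$ onto $\{C'\in\cC(s_\al L)\mid G_\al\in C'\}$.
\end{lem}

\begin{proof}
By \cite[Proposition 37.3.2]{Lus93} there is a power series $\Xi$ in $F_\al\ot E_\al$ with constant term $1$ such that
\[(T_\al^{-1}\ot T_\al^{-1})\Delta(T_\al a)=\Xi\,\Delta(a)\,\Xi^{-1}\qquad\text{for all }a\in U.\]
For each weight of the second tensor factor only finitely many terms contribute. Let $C$ be a subalgebra containing $F_\al$. Then the left side lies in $C\ot U$ if and only if $\Delta(a)$ does. So $C$ is a coideal if and only if $T_\al(C)$ is.
\end{proof}

\subsection{Conjugation by a $q$-exponential}
Now let $\la\ne0$. Put $\xi=q_\al^{-2}$ and $z=\la^{-1}KF$. Then
\[X=\la K^{-1}(1+z),\qquad Kz=\xi zK,\qquad\Delta(z)=K\ot z+z\ot1.\]
Let $(\xi)_n=(1-\xi)\cdots(1-\xi^n)$ and $\cE(a)=\sum_{n\ge0}\xi^{n(n-1)/2}a^n/(\xi)_n$. We need three standard identities. First, $\cE(a)=(1+a)\cE(\xi a)$. Second, $\cE(a+b)=\cE(a)\cE(b)$ if $ab=\xi ba$. Third, for commuting $a,b$ the $q$-binomial theorem gives
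\begin{equation}\label{eq:binom}
\cE(a)\cE(b)^{-1}=\sum_{n\ge0}\frac1{(\xi)_n}\prod_{m=0}^{n-1}(\xi^ma-b).
\end{equation}
We shall apply \eqref{eq:binom} to the operators $\sL$ and $\sR$ of left and right multiplication by $z$.

Give elements of weight $\mu$ the \emph{$\al$-degree} $-\langle\mu,\al^\vee\rangle$. For a graded subspace $M\subseteq U$ let $\widehat M$ consist of the formal sums of homogeneous elements of $M$, one for each $\al$-degree $n\ge n_0$, for some $n_0$. Then $Z=\cE(z)$ is a unit of $\widehat U$, and the first two identities give
\begin{equation}\label{eq:Z}
ZXZ^{-1}=\la K^{-1},\qquad\Delta(Z)=\cE(K\ot z)\,(Z\ot1).
\end{equation}
If $f$ is supported in one $\al$-degree, then $f\hit$ extends to $\widehat U$. For such $f$ and any coideal $M$, the second formula in \eqref{eq:Z} implies
\begin{equation}\label{eq:hitZ}
\begin{aligned}
f\hit(ZMZ^{-1})&\subseteq\textstyle\sum_{m,n\ge0}K^mZMZ^{-1}K^n,\\
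f\hit(Z^{-1}MZ)&\subseteq\textstyle\sum_{m,n\ge0}Z^{-1}K^mMK^nZ.
\end{aligned}
\end{equation}
Only finite sums occur here, because for fixed $b\in U$ almost all $f(z^mbz^n)$ vanish. Finally put $A=k[F]U^0$.

\begin{prop}\label{prop:Z}
Let $L\perp\al$ and $L'=L\oplus\Z\al$. The formula
\[\Gamma(C)=\bigcup_{n\ge0}ZCZ^{-1}K^n=\bigcup_{n\ge0}K^nZCZ^{-1}\]
defines a bijection from $\{C\in\cC(L)\mid X\in C\}$ onto $\{C'\in\cC(L')\mid F\notin C'\}$. Its inverse is $C'\mapsto U\cap Z^{-1}C'Z$.
\end{prop}

\begin{proof}
Let $X\in C\in\cC(L)$, and put $C^\sharp=\bigcup_nK^nZCZ^{-1}K^n\subseteq\widehat U$. As $K^{-1}\in ZCZ^{-1}$, the union is increasing and stable under multiplication by $K^{\pm1}$ on either side. By \eqref{eq:hitZ} it is stable under the operators $f\hit$ considered there. Proposition \ref{prop:lead} gives $C\cap A=k[X]U^0_L$. Since $Z$ lies in $\widehat A$ and commutes with $U^0_L$, we get
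\begin{equation}\label{eq:CA}
C^\sharp\cap\widehat A=U^0_{L'}.
\end{equation}

\emph{Step 1: $C^\sharp\subseteq U$.} Put $V=R^-[s_\al w_0]$. By Theorem \ref{thm:HS}, multiplication $V\ot A\ot R^+\to U$ is bijective. Define the \emph{depth} of $U^-_{-\nu}U^0U^+_\mu$ as the height of $\mu$ plus the sum of the coefficients in $\nu$ of the simple roots other than $\al$. The span $U_{[N]}$ of the elements of depth at most $N$ is an $A$-bimodule. Hence each $a\in C^\sharp$ lies in some $\widehat U_{[N]}$. Choose weight bases $\{y\}$ of $V$ and $\{g\}$ of $R^+$. Only finitely many products $yg$ have depth at most $N$. Let $n_N$ be an upper bound for their $\al$-degrees.

Let $0\ne a\in C^\sharp\cap\widehat U_{[N]}$, and write $a=\sum y\,a_{y,g}\,g$ with $a_{y,g}\in\widehat A$. Choose $(y,g)$ of maximal depth with $a_{y,g}\ne0$. The spaces $V$ and $R^+$ are coideals in which only the scalars have depth zero. Hence, for basis elements $y',g'$ and $b\in A$,
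\[\Delta(y'bg')=b_{(1)}\ot y'b_{(2)}g'+(\text{terms whose second factor has smaller depth}).\]
The form $f(y'bg')=\delta_{y,y'}\,\varepsilon(b)\,\delta_{g,g'}$ therefore satisfies $f\hit a=a_{y,g}$. By \eqref{eq:CA} we get $a_{y,g}\in U^0$. So every nonzero element of $C^\sharp\cap\widehat U_{[N]}$ has a nonzero component of $\al$-degree at most $n_N$.

Conjugation by $K$ preserves $C^\sharp\cap\widehat U_{[N]}$ and has distinct eigenvalues in distinct $\al$-degrees. A suitable polynomial in this operator kills the finitely many components of $a$ of degree at most $n_N$ and multiplies all others by nonzero scalars. The result must be zero. Hence $a\in U$.

\emph{Step 2: $\Gamma$ is well defined.} By Step 1 and stability under conjugation by $K$, the space $C^\sharp$ is spanned by homogeneous elements $K^nZaZ^{-1}K^n$ with $a\in C$. Such an element is a scalar multiple of $ZaZ^{-1}K^{2n}$ and of $K^{2n}ZaZ^{-1}$. So $C^\sharp$ equals both unions in the statement, and it follows that $C^\sharp$ is a subalgebra. It is a coideal, and \eqref{eq:CA} shows that it lies in $\cC(L')$ and does not contain $F$.

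\emph{Step 3: $U\cap Z^{-1}\Gamma(C)Z=C$.} It suffices to show that $a\in U$ and $Xa\in C$ imply $a\in C$. Let $v=v(C)$, and let $\nu$ be maximal with $a^\nu\ne0$. Proposition \ref{prop:lead}(1), applied to $Xa$, gives $Fa^\nu\in R^-[v]C^+$. We have $\al\in\Phi^+(v)$. By \eqref{eq:split} for $s_\al v$ and $s_\al w_0$, the quotient $U^-/R^-[v]$ is a free left $k[F]$-module. Hence $a^\nu\in R^-[v]C^+$. Remove this component by subtracting an element of $C$ built from lifts. Induction on the order ideal generated by the support of $a$ finishes the step.

\emph{Step 4: surjectivity.} Let $F\notin C'\in\cC(L')$, and put $C=U\cap Z^{-1}C'Z$. This is a subalgebra containing $X$ and $U^0_L$, and it is a coideal by \eqref{eq:hitZ}. A lift of $F$ in $C'\cap A$ would have $F$ as a homogeneous component, so there is none. Thus $C'\cap A=U^0_{L'}$ by Proposition \ref{prop:lead}. If $K_\mu\in C$, then $ZK_\mu Z^{-1}\in U^0_{L'}$. This forces $\mu\in L'$ and $\mu\perp\al$, so $\mu\in L$. Hence $C\in\cC(L)$. It remains to prove that all $a\in C'$ satisfy
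\begin{equation}\label{eq:good}
Z^{-1}K^{-n}aZ\in U\quad\text{for all large }n.
\end{equation}

Split $U$ into two coideals, namely the sums of the spaces $U^-K_\mu R^+$ with $\langle\mu,\al^\vee\rangle$ even and odd, respectively. Modulo $2Q$, the element $\mu$ is the sum of the right degree and the weight. As $C'$ is graded by right degree and by $\al$-degree, it splits accordingly. Its odd part contains no $K_\mu$ and is therefore zero. So $C'$ lies in the algebra generated by all $F_\beta$, all $G_\beta$, and the $K_\mu$ with $\langle\mu,\al^\vee\rangle$ even. Property \eqref{eq:good} passes to sums and to products of weight vectors. It is thus enough to check it for these generators.

We have $(\sL-\xi^{m+n}\sR)(K^{-n}a)=\xi^nK^{-n}(\sL-\xi^m\sR)a$. Hence, by \eqref{eq:binom}, property \eqref{eq:good} holds as soon as $\prod_{m\in I}(\sL-\xi^m\sR)a=0$ for a finite set $I\subseteq\Z$. For $K_\mu$ take $I=\{-\langle\mu,\al^\vee\rangle/2\}$. For $F$ take $I=\{1\}$. For $G_\beta$ take $I=\{-1,0,1\}$, since $[z,G_\beta]\in kK+kK^{-1}$. For $F_\beta$ with $\beta\ne\al$, the quantum Serre relation is the required identity for $I=\{\langle\beta,\al^\vee\rangle,\dots,-1,0\}$.
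\end{proof}

\begin{lem}\label{lem:bimod}
Let $C$ and $N$ lie in the domain of the bijection of Proposition \ref{prop:Z}. Let $H\supseteq A$ be a subalgebra of $U$, and let $M\subseteq U$ be an $H$-subbimodule.
\begin{enumerate}
\item One has $C\cap H=N$ if and only if $\Gamma(C)\cap H=\Gamma(N)$.
\item If $C\cap M$ is a free left or right module over $C\cap H$, then $\Gamma(C)\cap M$ is free of the same rank over $\Gamma(C)\cap H$, on the same side.
\end{enumerate}
\end{lem}

\begin{proof}
Multiplication by $Z^{\pm1}$ and $K^{\pm1}$ on either side preserves $\widehat M$. Therefore
\[\Gamma(C)\cap M=\bigcup_nZ(C\cap M)Z^{-1}K^n=\bigcup_nK^nZ(C\cap M)Z^{-1}\]
and $C\cap M=U\cap Z^{-1}(\Gamma(C)\cap M)Z$. For $M=H$ this gives (1). It also shows that conjugation by $Z$ takes a basis to a basis, as powers of $K$ can be cleared from any linear relation.
\end{proof}

\subsection{The reduction step}
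Now $\la\in k$ is arbitrary again. For $w\in W$ put
\[\cC(w,L)=\{C\in\cC(L)\mid C\cap\Up=R^+[w]U^0_L\},\qquad H_w=R^-[ww_0]U^0.\]
For $C\in\cC(w,L)$ define
\[u(C)=v(C\cap H_w).\]
Since $\Phi^+(ww_0)=\Phi^+\setminus\Phi^+(w)$, and since $C$ is graded by right degree,
\begin{equation}\label{eq:avail}
\al\in\Phi^+(u(C))\iff\al\notin\Phi^+(w)\text{ and }F_\al+\la K_\al^{-1}\in C\text{ for some }\la\in k.
\end{equation}
In this case exactly one such $\la$ satisfies
\begin{equation}\label{eq:adapt}
\la=0\quad\text{or}\quad L\perp\al.
\end{equation}
Indeed, existence follows by taking the component of $L$-weight $-\al$, and two different solutions would give $\al\in L\cap L^\perp$.

\begin{prop}\label{prop:step}
Assume $\al\notin\Phi^+(w)$ and \eqref{eq:adapt}. Put $(w',L')=(s_\al w,s_\al L)$ if $\la=0$, and $(w',L')=(w,L\oplus\Z\al)$ otherwise. Then $\Gamma_{\al,\la}$ is a bijection
\[\{C\in\cC(w,L)\mid X\in C\}\longrightarrow\{C'\in\cC(w',L')\mid\al\notin\Phi^+(v(C'))\}.\]
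If $C'$ is the image of $C$, then $v(C')=s_\al v(C)$ and $u(C')=s_\al u(C)$.
\end{prop}

\begin{proof}
By \eqref{eq:Fa} and Lemma \ref{lem:r}, the map $\partial(a)=[F,a]_\al=[X,a]_\al$ preserves $R^+[w]$. Hence $D=k[X]R^+[w]U^0_L$ lies in $\cC(L)$. Put $D'=R^+[w']U^0_{L'}$. By Proposition \ref{prop:lead}, the two sets in the statement are defined by $C\cap P_\al=D$ and by $C'\cap P_\al=D'$, respectively.

We claim that $\Gamma(D)=D'$. For $\la=0$ this is \eqref{eq:split}. Let $\la\ne0$ and $a\in R^+[w]$. Then $(\xi^m\sL-\sR)(K^ma)=\la^{-1}K^{m+1}\partial(a)$, so \eqref{eq:binom} gives the finite sum
\[ZaZ^{-1}=\sum_n\la^{-n}K^n\partial^n(a)/(\xi)_n\in D'.\]
Thus $\Gamma(D)\subseteq D'$. As $\Gamma(D)$ is graded by $\al$-degree, it also contains every weight vector $a\in R^+[w]$. This proves the claim. The bijection now follows from Lemma \ref{lem:T}, Proposition \ref{prop:Z} and Lemma \ref{lem:bimod}(1) with $H=P_\al$.

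The ranks in Lemma \ref{lem:coset} are the same for $C$ and $C'$. For $\la=0$ this holds because $T_\al$ preserves $P_\al^\nu$, and otherwise by Lemma \ref{lem:bimod}(2). Since $\al$ lies in $\Phi^+(v(C))$ but not in $\Phi^+(v(C'))$, we get $v(C')=s_\al v(C)$.

Apply this to $N=C\cap H_w\in\cC(e,L)$. It gives $v(\Gamma(N))=s_\al u(C)$. Put $N'=C'\cap H_{w'}$, so that $u(C')=v(N')$. If $\la\ne0$, then $\Gamma(N)=N'$ by Lemma \ref{lem:bimod}(1). If $\la=0$, then \eqref{eq:split} gives $\Gamma(N)=C'\cap k[G_\al]H_{w'}$, whence $\Gamma(N)\cap\Um=N'$. The algebra $\kappa(\Gamma(N))$ lies in $P_\al$ and contains $F$. By Proposition \ref{prop:lead} it equals $k[F]\kappa(N')$. So $\Gamma(N)=N'k[G_\al]$, and $v(\Gamma(N))=v(N')$ in this case too.
\end{proof}

\section{Standard coideal subalgebras}\label{sec:std}

We call $C\in\cC(w,L)$ \emph{standard} if $u(C)=e$. In this section we fix $w$ and $L$, put $D=R^+[w]U^0_L$, and determine the standard members of $\cC(w,L)$.

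\subsection{Generators}
Let $\theta$ be the involution of $\mathbb R\Pi$ which is $1$ on $L$ and $-1$ on $L^\perp$. For $J\subseteq\Pi$ we call $(w,L,J)$ a \emph{Satake triple} if the following hold.
\begin{itemize}
\item[(S1)] For all $\al\in J$ one has $\al+\theta\al\in L$, and $\al':=-w^{-1}\theta\al$ lies in $\Pi$.
\item[(S2)] If $\al\in J$ and $\theta\al\ne\al$, then $\theta\al<0$ and $w^{-1}\al>0$.
\item[(S3)] There are no $\al,\beta\in J$ with $\theta\beta=\beta$, $\theta\al=-\al-\beta$ and $\langle\beta,\al^\vee\rangle=-1$.
\end{itemize}
We call $(c,t)\in k^J\times k^J$ \emph{admissible} if the following hold for all $\al,\beta\in J$.
\begin{itemize}
\item[(P1)] One has $c_\al=0$ if and only if $\theta\al=\al$. One has $t_\al=0$ unless $\theta\al=-\al$.
\item[(P2)] If $\theta\al=-\beta$ and $(\al,\beta)=0$, then $c_\al=c_\beta$.
\item[(P3)] Let $\theta\al=-\al$ and $t_\beta\ne0$. If $\langle\beta,\al^\vee\rangle=-1$, then $(q_\al-1)^2t_\al^2=-c_\al$. If $\langle\beta,\al^\vee\rangle=-3$, then $(q_\al-1)^2t_\al^2\in\{-c_\al,\,-(q_\al-1+q_\al^{-1})^2c_\al\}$.
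\end{itemize}
Whenever (S1), (S2) and (P1) hold, let $B(w,L,J;c,t)$ be the algebra generated by $D$ and the elements
\begin{equation}\label{eq:B}
B_\al=F_\al+K_\al^{-1}\big(c_\al T_w(E_{\al'})+t_\al\big),\qquad\al\in J.
\end{equation}
Quantum symmetric pairs occur for $J=\Pi$ and $w$ the longest element of a parabolic subgroup.

\begin{lem}\label{lem:prim}
Let $\eta\in Q$ and $\gamma=-\theta\eta$. Suppose that $p\in\Up$ has $L$-weight $-\eta$ and that $\Delta(p)\in p\ot K_{-\eta}+D\ot U$. Then $p$ is congruent modulo $D$ to a sum of at most two terms:
\begin{enumerate}
\item a scalar multiple of $K_{-\eta}$, which occurs only if $\gamma=\eta$;
\item an element $K_{\gamma-\eta}g$ with $g\in R^+_\gamma\setminus R^+[w]$ and $\Delta(g)\in g\ot K_{-\gamma}+R^+[w]\ot U$, which occurs only if $\gamma-\eta\in L$ and $\gamma$ is a positive multiple of a positive root.
\end{enumerate}
\end{lem}

\begin{proof}
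The hypotheses pass to the components of $p$ in $\Up=\bigoplus_{\mu,\beta}K_\mu R^+_\beta$. So let $p=K_\mu g\notin D$ with $g\in R^+_\beta$. Then $\beta+\eta\perp L$, and the term $p\ot K_{\mu-\beta}$ of $\Delta(p)$ shows that $\mu=\beta-\eta$. If $\beta=0$ we are in case (1). Otherwise the term $K_\mu\ot p$ shows that $\beta-\eta\in L$. Hence $\beta=\gamma$, and $g$ has the stated coproduct.

Choose $x\ge_Rw$ and $\al\in\Pi$ with $x\al>0$ and $g\in R^+[xs_\al]\setminus R^+[x]$. Write $g=\sum_{j\le n}(T_xG_\al)^ja_j$ with $a_j\in R^+[x]$, $n\ge1$ and $a_n\ne0$. Compare the coefficients of $(T_xG_\al)^n$ in the first factor of $\Delta(g)$, using \eqref{eq:rootcop} and \eqref{eq:LS}. This gives $(1\ot K_{-nx\al})\Delta(a_n)=a_n\ot K_{-\gamma}$. So $a_n$ is a scalar and $\gamma=nx\al$.
\end{proof}

\begin{prop}\label{prop:nec}
Every standard $C\in\cC(w,L)$ equals $B(w,L,J;c,t)$ for some $J,c,t$ satisfying {\rm(S1)}, {\rm(S2)} and {\rm(P1)}.
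\end{prop}

\begin{proof}
Let $v=v(C)$ and $J=\Pi\cap\Phi^+(v)$. Fix $\al\in J$ and put $\gamma=-\theta\al$.

\emph{Step 1: the generator $B_\al$.} Choose a lift $F_\al+p\in C$ of $L$-weight $-\al$. Lemma \ref{lem:prim} applies to $p$ with $\eta=\al$. So $C$ contains an element
\[B_\al=F_\al+t_\al K_\al^{-1}+K_{\gamma-\al}g,\]
where each of the last two terms is either absent or as in the lemma. Let $a\in R^+[w]$ be a weight vector. Then $[B_\al,a]_\al\in C\cap\Up=D$. As $D$ is graded by weights,
\begin{equation}\label{eq:two}
[F_\al,a]_\al\in D\qquad\text{and}\qquad[K_{\gamma-\al}g,a]_\al\in D.
\end{equation}

Suppose that $\al\in\Phi^+(w)$. By \eqref{eq:Fa} and \eqref{eq:two}, $R^-[w]$ is stable under $r'_\al$, and the choice $a=G_\al$ gives $2\al\in L$. Thus $\theta\al=\al$ and $B_\al=F_\al$. Moreover $\al'\in\Pi$ by Lemma \ref{lem:r}.

Suppose that $\al\notin\Phi^+(w)$. Then $g\ne0$ by \eqref{eq:avail}, so $\gamma>0$ and $\gamma-\al\in L$. By \eqref{eq:two} and Lemma \ref{lem:prim}, the space $\sum_ng^nR^+[w]$ is a graded coideal subalgebra. It therefore equals $R^+[w_1]$ with $w<_Rw_1$. The growth of its Hilbert series shows that $\ell(w_1)\le\ell(w)+1$, so $w_1=ws_\beta$ with $\beta\in\Pi$. Both $\gamma$ and $w\beta$ are the least weight of $R^+[w_1]/R^+[w]$. Hence $\beta=\al'$ and $g\in k^\times T_w(G_{\al'})+R^+[w]$. After subtracting an element of $D$, the element $B_\al$ has the form \eqref{eq:B} with $c_\al\ne0$. This proves (S1), (S2) and (P1).

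\emph{Step 2: $R^-[v]$ is stable under $r'_\al$.} Let $y\in R^-[v]_{-\nu}$ with $\nu\ge\al$, and let $\tilde y\in C$ be a lift of $L$-weight $-\nu$. Put $\Lambda=\{\mu\mid\mu<\nu\}$. Then $\nu-\al$ is maximal in $\Lambda$.

If $\al\in\Phi^+(w)$, then $G_\al\in C$ and $2\al\in L$, so $[G_\al,\tilde y]_\al\in C\cap U^\Lambda$. Modulo $\sum_\beta UE_\beta$, its component in $U^{(\nu-\al)}$ is $[G_\al,y]_\al$. Proposition \ref{prop:lead}(1) and \eqref{eq:Ey} now give $r'_\al(y)\in R^-[v]$.

If $\al\notin\Phi^+(w)$, let $f$ be a form on $U^-_{\al-\nu}$ which vanishes on $R^-[v]_{\al-\nu}$. Write $\tilde y^{\nu-\al}=\sum y_ip_i$ and put $p=\sum f(y_i)p_i$. The element $\delta(\tilde y)-\tilde y\ot K_{-\nu}$ lies in $(C\cap U^\Lambda)\ot\Up$. So Proposition \ref{prop:lead}(1) yields $p_{(1)}\ot K_{\al-\nu}p_{(2)}=p\ot K_{-\nu}$, that is, $p=\varepsilon(p)K_\al^{-1}$. Consequently
\[\hat f\hit\tilde y=f(r'_\al y)F_\al+\varepsilon(p)K_\al^{-1}\in C.\]
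As $C$ is standard, \eqref{eq:avail} gives $f(r'_\al y)=0$. Hence $r'_\al(y)\in R^-[v]$.

\emph{Step 3.} By Step 2 and Lemma \ref{lem:r}, $-v^{-1}\al$ is simple for all $\al\in J=\Pi\cap\Phi^+(v)$. By \cite[Lemma 3.5]{HK12} this property implies $v=w_J$. So $R^-[v]$ is generated by the $F_\al$ with $\al\in J$. By Proposition \ref{prop:lead}(3), $C$ is generated by $D$ and the $B_\al$.
\end{proof}

\subsection{Serre relations}

\begin{prop}\label{prop:suf}
Assume {\rm(S1)}, {\rm(S2)} and {\rm(P1)}. Then $C=B(w,L,J;c,t)$ lies in $\cC(w,L)$ if and only if {\rm(S3)}, {\rm(P2)} and {\rm(P3)} hold. In this case $v(C)=w_J$.
\end{prop}

\begin{proof}
Each $B_\al$ has $L$-weight $-\al$. By \eqref{eq:rootcop}, \eqref{eq:Fa}, \eqref{eq:LS} and Lemma \ref{lem:r},
\begin{equation}\label{eq:BD}
\Delta(B_\al)\in B_\al\ot K_\al^{-1}+D\ot U,\qquad DB_\al\subseteq B_\al D+D.
\end{equation}
For a word $I$ in the alphabet $J$ let $B_I$ and $F_I$ be the corresponding products, and let $|I|\in Q_+$ be the sum of its letters. By \eqref{eq:BD}, $C=\sum_IB_ID$ is a coideal subalgebra.

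\emph{Step 1: the obstruction.} Let $\al\ne\beta$ in $J$. Put $m=1-\langle\beta,\al^\vee\rangle$, $\eta=m\al+\beta$, and
\[Y=\sum_{j=0}^m(-1)^j\begin{bmatrix}m\\ j\end{bmatrix}_{q_\al}B_\al^{m-j}B_\beta B_\al^j,\qquad C_{<}=\sum_{|I|<\eta}B_ID.\]
By \eqref{eq:BD}, $C_<$ is a coideal and
\begin{equation}\label{eq:Y}
\Delta(Y)\in Y\ot K_{-\eta}+C_<\ot U.
\end{equation}
This relation persists if $Y$ is changed by an element of $C_<$.

The $F_I$ with $|I|<\eta$ form a basis of $\bigoplus_{\nu<\eta}U^-_{-\nu}$. Hence $C_<\cap\Up=D$. Moreover, by the quantum Serre relation, $Y=\sum_{|I|<\eta}B_Ip_I$ with unique $p_I\in\Up$. Descending induction on $|I|$, using \eqref{eq:extract} and \eqref{eq:Y}, shows that $p_I\in D$ for all nonempty $I$. So $p_\emptyset$ satisfies the hypotheses of Lemma \ref{lem:prim}. The map $\al\mapsto\al'$ is an isometry. Hence $-\theta\eta=w(m\al'+\beta')$ is an indivisible element of $Q$ which is not a root. The lemma therefore gives
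\[Y\in\zeta_{\al\beta}K_{-\eta}+C_<,\]
where $\zeta_{\al\beta}\in k$, and $\zeta_{\al\beta}=0$ unless $\theta\eta=-\eta$.

If some $\zeta_{\al\beta}$ is nonzero, then $K_{-\eta}\in C\setminus D$. Suppose that all of them vanish. By \eqref{eq:BD} and induction on the length of words, $C=\sum B_ID$, where $F_I$ runs through a basis of $R^-[w_J]$. Leading terms then show that $C\cap\Up=D$ and $v(C)=w_J$. It remains to compute $\zeta_{\al\beta}$.

\emph{Step 2: the cases with $\theta\eta=-\eta$.} By (S1) and (S2), each root in $J$ is either fixed by $\theta$ or sent to a negative root. If $\theta\al=\al$, then $-\theta\beta=\beta+2m\al$, which is not a root. If $\theta\beta=\beta$, then $-\theta\al=\al+\frac2m\beta$, which is a root only for $m=2$. If neither root is fixed, then $-\theta\al$ and $-\theta\beta$ are simple, by comparing heights. This leaves three cases:
\begin{itemize}
\item[(a)] $m=1$ and $\theta\al=-\beta$;
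\item[(b)] $m=2$, $\theta\beta=\beta$ and $\theta\al=-\al-\beta$;
\item[(c)] $\theta\al=-\al$ and $\theta\beta=-\beta$.
\end{itemize}

Let $\zeta$ be the coefficient of $K_{-\eta}$ with respect to $U=U^-\ot U^0\ot U^+$. We claim that $\zeta(C_<)=0$, so that $\zeta_{\al\beta}=\zeta(Y)$. As $\zeta$ vanishes on $UE_\gamma$ for all $\gamma\in\Pi$, we need only consider $B_IK_\mu$ with $\mu\in L$ and $|I|<\eta$. In cases (a) and (b), this element has nontrivial $L$-weight unless $I$ is empty, and $\zeta(K_\mu)=0$ since $\eta\notin L$. In case (c), only $\mu=0$ can contribute, because $L\cap(\Z\al+\Z\beta)=0$. But all right degrees in $B_I$ are at least $-|I|>-\eta$. This proves the claim.

\emph{Step 3: the values.} Recall that $T_w(E_{\al'})=E_{w\al'}$ if $w\al'$ is simple \cite[8.20]{Jan96}. In case (a) we have $Y=[B_\al,B_\beta]$, and $\zeta(Y)=(c_\beta-c_\al)/(q_\al-q_\al^{-1})$. This gives (P2).

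In case (b) the roots $\al$ and $\al+\beta$ have equal length, so $\al,\beta$ span a system of type $A_2$. By \eqref{eq:rootcop} and $\al\notin\Phi^+(w)$, the coproduct of $T_w(E_{\al'})$ has no term in $E_\al U^0\ot U$. So $T_w(E_{\al'})$ is a nonzero multiple of $E_\beta E_\al-q_\al^{-1}E_\al E_\beta$. The form $\zeta$ vanishes on $F_\al U+F_\beta U$. By \eqref{eq:Ey}, $\zeta(Y)$ is therefore a nonzero multiple of
\[(r'_\beta r'_\al-q_\al^{-1}r'_\al r'_\beta)\big(F_\al F_\beta-[2]_{q_\al}F_\beta F_\al\big)=-[2]_{q_\al}(1-q_\al^{-2})\ne0.\]
This gives (S3).

In case (c), only the summand $t_\beta K_\beta^{-1}$ of $B_\beta$ contributes, by weights. For the rest of the proof write $q,c,t$ for $q_\al,c_\al,t_\al$. We compute modulo $\sum_\gamma UE_\gamma$, keep only the terms of lowest possible right degree, and write $e_n$ for the resulting monomials $F_\al^nK_\mu$. By \eqref{eq:Ey}, left multiplication by $B_\al$ and by $K_\beta^{-1}$ is then given by the operators
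\[be_n=e_{n+1}+q^{2n}te_n+h_ne_{n-1},\qquad de_n=q^{-(m-1)n}e_n,\]
where $h_n=q^{2n-2}(1+q^2+\dots+q^{2n-2})h$, $h_0=0$ and $h=-c/(q-q^{-1})$. Both operators are self-adjoint for the diagonal form with $(e_n,e_n)=h_1\cdots h_n$. Thus
\[\zeta(Y)=t_\beta\sum_{j=0}^m(-1)^j\begin{bmatrix}m\\ j\end{bmatrix}_qM_{m-j,j},\qquad M_{i,j}=(b^ie_0,db^je_0)=M_{j,i}.\]
For odd $m$ the sum vanishes by symmetry. For even $m$ we use
\begin{align*}
be_0&=e_1+te_0,\qquad b^2e_0=e_2+(1+q^2)te_1+(t^2+h)e_0,\\
b^3e_0&\in(1+q^2+q^4)(t^2+h)e_1+\big(t^3+(2+q^2)th\big)e_0+ke_2+ke_3.
\end{align*}
For $m=2$ we get $M_{2,0}=t^2+h$ and $M_{1,1}=t^2+q^{-1}h$, so
\[\zeta(Y)=-q^{-1}t_\beta\big((q-1)^2t^2+c\big).\]
For $m=4$ we get
\begin{align*}
M_{4,0}&=(t^2+h)^2+(1+q^2)^2t^2h+q^2(1+q^2)h^2,\\
M_{3,1}&=t^4+(2+q^2)t^2h+q^{-3}(1+q^2+q^4)(t^2+h)h,\\
M_{2,2}&=(t^2+h)^2+q^{-3}(1+q^2)^2t^2h+q^{-4}(1+q^2)h^2,
\end{align*}
and hence
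\[\zeta(Y)=q^{-4}(q^2+q+1)^2\,t_\beta\big((q-1)^2t^2+c\big)\big((q-1)^2t^2+(q-1+q^{-1})^2c\big).\]
These two formulas give (P3).
\end{proof}

\begin{thm}\label{thm:std}
The map $(J,c,t)\mapsto B(w,L,J;c,t)$ is a bijection from the set of all $(J,c,t)$ such that $(w,L,J)$ is a Satake triple and $(c,t)$ is admissible, onto the set of standard members of $\cC(w,L)$.
\end{thm}

\begin{proof}
Let $C$ be the algebra attached to such data. By Proposition \ref{prop:suf} it lies in $\cC(w,L)$, and $v(C)=w_J$ determines $J$. A lift of $F_\al$ in $C$ exists only for $\al\in J$, and it is unique modulo $D$. We have $K_\al^{-1}T_w(E_{\al'})\notin D$ if $\theta\al\ne\al$, and $K_\al^{-1}\notin D$ if $\theta\al=-\al$. As $D$ is graded by weights, $C$ determines $c$ and $t$. For the same reason $F_\al+\la K_\al^{-1}\in C$ forces $\theta\al=\al$, and then $\al\in\Phi^+(w)$ by (S1). So $C$ is standard by \eqref{eq:avail}. Surjectivity follows from Propositions \ref{prop:nec} and \ref{prop:suf}.
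\end{proof}

\section{General coideal subalgebras}\label{sec:class}

\subsection{Classification}
Fix one reduced expression for each element of $W$. Let $u=s_{\al_1}\cdots s_{\al_n}$ be one of them. Put $u_i=s_{\al_1}\cdots s_{\al_i}$ and $\beta_i=u_{i-1}\al_i$, so that $\Phi^+(u)=\{\beta_1,\dots,\beta_n\}$. For a function $\la:\Phi^+(u)\to k$ put
\[\Gamma_{u,\la}=\Gamma_{\al_n,\la(\beta_n)}\circ\dots\circ\Gamma_{\al_1,\la(\beta_1)}.\]
Functions on subsets of $\Phi^+(u)$ are extended by zero. A set $\Theta\subseteq\Phi^+$ is \emph{orthogonal} if its elements are pairwise orthogonal, and then $s_\Theta=\prod_{\beta\in\Theta}s_\beta$. If moreover $\Theta\subseteq\Phi^+(u)$, then $s_\Theta u$ arises by deleting the letters $s_{\al_i}$ with $\beta_i\in\Theta$. Hence
\begin{equation}\label{eq:del}
\ell(s_\Theta u)\le\ell(u)-|\Theta|.
\end{equation}

Let $\mathcal D$ be the set of all tuples $(u,w,\Theta,L,J;\la,c,t)$ with $u,w\in W$ and the following properties.
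\begin{itemize}
\item[(D1)] The set $\Theta\subseteq\Phi^+(u)\cup\Phi^+(w)$ is orthogonal, and
\[\ell(u^{-1}s_\Theta w)=\ell(u)+\ell(w)-|\Theta|.\]
\item[(D2)] The subgroup $L\subseteq Q$ is orthogonal to $\Theta$, and $\la\in(k^\times)^\Theta$.
\item[(D3)] The set $J\subseteq\Pi$ satisfies $uJ\subseteq\Phi^+$, and $\big(u^{-1}s_\Theta w,\,u^{-1}(L+\Z\Theta),\,J\big)$ is a Satake triple for which $(c,t)$ is admissible.
\end{itemize}
For $\mathbf d\in\mathcal D$ let $B(\mathbf d)$ be the standard algebra attached to the data in (D3).

\begin{prop}\label{prop:F}
The set $\cC(w,L)$ is in bijection with the set of those $\mathbf d\in\mathcal D$ which have the entries $w$ and $L$ and satisfy $\Theta\cap\Phi^+(w)=\emptyset$. The algebra $C$ belonging to $\mathbf d$ is determined by $\Gamma_{u,\la}(C)=B(\mathbf d)$. It satisfies $u(C)=u$ and $v(C)=uw_J$.
\end{prop}

\begin{proof}
First fix $u\in W$ and $\la:\Phi^+(u)\to k$ with support $\Theta$. Starting from $(w,L)$, define pairs $(w^{(i)},L^{(i)})$ by applying the rule of Proposition \ref{prop:step} to $(\al_i,\la(\beta_i))$ for $i=1,\dots,n$. We determine when the hypotheses of that proposition hold at every step.

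Put $\Theta_i=\Theta\cap\{\beta_1,\dots,\beta_i\}$. As long as \eqref{eq:adapt} holds, induction and $u_i=s_{\beta_i}u_{i-1}$ give
\[w^{(i)}=u_i^{-1}s_{\Theta_i}w,\qquad L^{(i)}=u_i^{-1}(L+\Z\Theta_i).\]
For $\beta_i\in\Theta$, condition \eqref{eq:adapt} at step $i$ says that $\beta_i\perp L+\Z\Theta_{i-1}$. So it holds throughout if and only if $\Theta$ is orthogonal and $\Theta\perp L$. The other hypothesis is $\al_i\notin\Phi^+(w^{(i-1)})$. For $\beta_i\in\Theta$ it says that $w^{-1}\beta_i>0$. For the remaining $i$ it says that the length of $w^{(i)}$ goes up, and these conditions together amount to $\ell(w^{(n)})=\ell(w)+n-|\Theta|$. Thus all hypotheses hold if and only if (D1), (D2) and $\Theta\cap\Phi^+(w)=\emptyset$ do.

Now let $C\in\cC(w,L)$ and $u=u(C)$. Put $C_0=C$, and suppose that $C_{i-1}$ has been defined with $u(C_{i-1})=u_{i-1}^{-1}u$. Then \eqref{eq:avail} and \eqref{eq:adapt} single out one scalar $\la(\beta_i)$ for which Proposition \ref{prop:step} applies to $C_{i-1}$ and $\al_i$. Let $C_i$ be the image. In the end $C_n$ is standard, and Theorem \ref{thm:std} provides unique $J,c,t$. The length of $v(C_i)$ drops at each step. Hence $v(C)=uw_J$ and $\ell(uw_J)=\ell(u)+\ell(w_J)$, that is, $uJ\subseteq\Phi^+$.

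Conversely, start from $B(\mathbf d)$. As $uJ\subseteq\Phi^+$, we have $\al_i\notin\Phi^+(u_i^{-1}uw_J)$ for all $i$. So the steps can be inverted one by one by Proposition \ref{prop:step}. The resulting algebra $C$ has $u(C)=u$, and the two constructions are inverse to each other.
\end{proof}

Next we remove the assumption that $C\cap\Up$ is graded by weights. For $C\in\cC(L)$ put $w(C)=v(\kappa(C\cap\Up))$.

\begin{prop}\label{prop:E}
The algebras $C\in\cC(L)$ with $w(C)=w$ are in bijection with the triples $(\Theta,\la,C^\flat)$ such that
\begin{enumerate}
\item $\Theta\subseteq\Phi^+(w)$ is orthogonal, $\Theta\perp L$, and $\la\in(k^\times)^\Theta$;
\item $w^\flat=s_\Theta w$ has length $\ell(w)-|\Theta|$;
\item $C^\flat\in\cC(w^\flat,L^\flat)$, where $L^\flat=L+\Z\Theta$.
\end{enumerate}
The bijection is given by $\Gamma_{w,\la}(\kappa C)=\Gamma_{w^\flat,0}(\kappa C^\flat)$, and $v(C)=v(C^\flat)$.
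\end{prop}

\begin{proof}
By Proposition \ref{prop:lead}(3), an algebra $N\in\cC(e,L)$ lies in $H_e=\Um$ if and only if $u(N)=v(N)$. In Proposition \ref{prop:F} this means $J=\emptyset$. So the algebras $N\subseteq\Um$ in $\cC(L)$ with $v(N)=w$ correspond to the pairs $(\Theta,\la)$ satisfying (1) and (2), by way of
\[\Gamma_{w,\la}(N)=R^+[x]U^0_{xL^\flat},\qquad x=(w^\flat)^{-1}.\]

Fix such an $N$. Let $\al_i,\beta_i$ belong to the reduced expression of $w$, and let $N_i\in\cC(L^{(i)})$ be the image of $N$ after $i$ steps. Put $H^{(0)}=\Um$. Put $H^{(i)}=H^{(i-1)}$ if $\beta_i\in\Theta$, and $H^{(i)}=T_{\al_i}(H^{(i-1)})$ otherwise. Define
\[\mathcal X_i=\{C\in\cC(L^{(i)})\mid C\cap H^{(i)}=N_i\}.\]
We show by induction that $N_i\subseteq H^{(i)}$ and that step $i$ is a bijection $\mathcal X_{i-1}\to\mathcal X_i$. For $\beta_i\notin\Theta$ this follows from Lemma \ref{lem:T}. Let $\beta_i\in\Theta$. The algebra $H^{(i-1)}$ contains $U^0$ and $N_{i-1}$, hence also $F_{\al_i}$. Since $F_{\al_i}\notin N_i$, no member of $\mathcal X_i$ contains $F_{\al_i}$. So Proposition \ref{prop:Z} and Lemma \ref{lem:bimod}(1) give the claim.

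By (2), the letters with $\beta_i\notin\Theta$ form a reduced expression of $w^\flat$. Hence $H^{(n)}=T_x(\Um)$, and $\mathcal X_n$ depends only on $w^\flat$ and $L^\flat$. We therefore obtain the same set $\mathcal X_n$ if we replace $(w,\Theta,L)$ by $(w^\flat,\emptyset,L^\flat)$. In that case $N=R^-[w^\flat]U^0_{L^\flat}$ and $\mathcal X_0=\kappa(\cC(w^\flat,L^\flat))$. This gives the bijection.

Let $\Lambda$ be a finite order ideal. Then $\kappa(U^\Lambda)$ is a $\Um$-bimodule, and its intersection with $\kappa(C)$ is a free left module over $\kappa(C)\cap\Um$ of rank $\sum_{\nu\in\Lambda}\dim R^-[v(C)]_{-\nu}$. Transport this bimodule in the same way as $H^{(i)}$. By Lemma \ref{lem:bimod}(2) the rank does not change, and both routes end at $T_x(\kappa(U^\Lambda))$. So $R^-[v(C)]$ and $R^-[v(C^\flat)]$ have the same Hilbert series, and $v(C)=v(C^\flat)$.
\end{proof}

We can now combine the two propositions. For $\mathbf d\in\mathcal D$ put $\Theta^+=\Theta\cap\Phi^+(w)$ and $\Theta^-=\Theta\setminus\Theta^+$. Let $\la^\pm$ be the restriction of $\la$ to $\Theta^\pm$, and put $w^\flat=s_{\Theta^+}w$.

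\begin{thm}\label{thm:main}
The map
\[\mathbf d\longmapsto C(\mathbf d)=\kappa\circ\Gamma_{w,\la^+}^{-1}\circ\Gamma_{w^\flat,0}\circ\kappa\circ\Gamma_{u,\la^-}^{-1}\big(B(\mathbf d)\big)\]
is a bijection from $\mathcal D$ onto the set of right coideal subalgebras $C$ of $U$ for which $C\cap U^0$ is a Hopf algebra. For $C=C(\mathbf d)$ one has
\[C\cap U^0=U^0_L,\qquad v(C)=uw_J,\qquad w(C)=w.\]
\end{thm}

\begin{proof}
Apply Proposition \ref{prop:E} to $C$ and then Proposition \ref{prop:F} to $C^\flat$. This gives orthogonal sets $\Theta^+\subseteq\Phi^+(w)$ and $\Theta^-\subseteq\Phi^+(u)\setminus\Phi^+(w^\flat)$, which are orthogonal to $L$ and to each other, and which satisfy
\begin{equation}\label{eq:lengths}
\ell(w^\flat)=\ell(w)-|\Theta^+|,\qquad\ell(u^{-1}s_{\Theta^-}w^\flat)=\ell(u)+\ell(w^\flat)-|\Theta^-|.
\end{equation}
The remaining data are $\la^\pm,J,c,t$, subject exactly to (D2) and (D3) for $\Theta=\Theta^+\cup\Theta^-$. For $\beta\perp\Theta^+$ one has $(w^\flat)^{-1}\beta=w^{-1}\beta$. So the condition $\Theta^-\cap\Phi^+(w^\flat)=\emptyset$ says that $\Theta^+=\Theta\cap\Phi^+(w)$. By \eqref{eq:del}, the inequality $\le$ always holds in both equations \eqref{eq:lengths}. They are therefore equivalent to the single equation in (D1).
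\end{proof}

Up to localization, the theorem covers all right coideal subalgebras.

\begin{prop}\label{prop:loc}
Let $C$ be any right coideal subalgebra of $U$. Let $L$ be the group generated by the monoid $M=\{\mu\mid K_\mu\in C\}$. Then $CU^0_L=U^0_LC=C(\mathbf d)$ for a unique $\mathbf d\in\mathcal D$.
\end{prop}

\begin{proof}
The directed union $\bar C=\bigcup_{\mu\in M}K_{-\mu}CK_{-\mu}$ is a coideal and a $U^0_L$-bimodule. Hence it is spanned by $L$-weight vectors. If $K_{-\mu}aK_{-\mu}$ is one of them, then it is a multiple of $aK_{-2\mu}$ and of $K_{-2\mu}a$. So $\bar C=CU^0_L=U^0_LC$ is a subalgebra. The grading by right degree shows that $C\cap U^0$ is spanned by the $K_\mu$ with $\mu\in M$. Thus $\bar C\in\cC(L)$, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{rema}\label{rem:wild}
Let $0\ne\mu\in Q$. For every coideal $V$ of $U$ contained in $U^-$, the space $k\oplus VK_\mu\oplus\bigoplus_{n\ge2}U^-K_{n\mu}$ is a coideal subalgebra with localization $U^-U^0_{\Z\mu}$. Under the pairing of $U^-$ with $U^+$, these $V$ are the annihilators of the graded one-sided ideals of $U^+$. So a list of all coideal subalgebras before localization would contain a list of all these ideals.
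\end{rema}

\subsection{Calculations}

\begin{eg}
Let $L=Q$. Then $\Theta=\emptyset$, $\theta=\id$ and $c=t=0$. Condition (S1) says that $u^{-1}w=w_Jx$ with $J\subseteq\Pi\cap x\Pi$. In this case $\Phi^+(w_Jx)=\Phi^+(w_J)\sqcup\Phi^+(x)$. So (D1) and $uJ\subseteq\Phi^+$ together say that $u^{-1}\le_Rx$. We recover the triples $(x,u,J)$ and the pairs $(uw_J,uw_Jx)$ of \cite[Theorem 3.8]{HK12}.
\end{eg}

\begin{eg}
Let $\mathfrak g=\mathfrak{sl}_2$ and $W=\{e,s\}$. Table \ref{tab:sl2} lists the algebras $C(\mathbf d)$, where $c,\la\in k^\times$ and $t\in k$. These are the algebras found in \cite{Voc18}. The last row is the family of quantum Weyl algebras studied in \cite{LV19}.
\end{eg}

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|l|}
\hline
$u$&$w$&$\Theta$&$J$&$L$&generators besides $U^0_L$\\
\hline
$e$&$e$&$\emptyset$&$\emptyset$&any&none\\
$e$&$s$&$\emptyset$&$\emptyset$&any&$G$\\
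$s$&$e$&$\emptyset$&$\emptyset$&any&$F$\\
$e$&$s$&$\emptyset$&$\Pi$&$Q$ or $2Q$&$F,\ G$\\
$e$&$e$&$\emptyset$&$\Pi$&$0$&$F+K^{-1}(cE+t)$\\
$e$&$s$&$\Pi$&$\emptyset$&$0$&$G+\la K^{-1}$\\
$s$&$e$&$\Pi$&$\emptyset$&$0$&$F+\la K^{-1}$\\
$s$&$s$&$\Pi$&$\emptyset$&$0$&$G+\la K^{-1},\ F+q(q^2-1)^{-2}\la^{-1}K^{-1}$\\
\hline
\end{tabular}
\caption{The classification for $\mathfrak{sl}_2$}
\label{tab:sl2}
\end{table}

\begin{eg}
For each $L$ there are only finitely many choices of $(u,w,\Theta,J)$. Let $\mathfrak g=\mathfrak{sl}_3$ and $L=0$. For $\Theta=\emptyset$ one has $\theta=-\id$, and the conditions read $u^{-1}\le_Rx$ and $J\subseteq\Pi\cap x\Pi$ with $x=u^{-1}w$. This gives $26$ choices. For $|\Theta|=1$ and $J=\emptyset$ there are $4$, $14$, $16$ and $8$ choices with $\ell(u)+\ell(w)=1,2,3,4$, respectively. For $|\Theta|=1$ and $J\ne\emptyset$ there are two, namely $u=w=s_\beta$, $\Theta=\{\beta\}$ and $J=\Pi\setminus\{\beta\}$ with $\beta\in\Pi$. So the right coideal subalgebras of $U_q(\mathfrak{sl}_3)$ with $C\cap U^0=k$ fall into $70$ families.
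\end{eg}

\end{document}
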